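\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage{cleveref}
\usepackage{fullpage}
\usepackage{microtype}

\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of NP-Membership for the\\ Boundary-Boundary Art-Gallery Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the boundary-boundary art-gallery problem, we must decide whether $k$ guards standing on the walls of a polygon can see all of its walls. Stade [arXiv:2511.01562] proved that this problem is in NP, even for polygons with holes, although the guards may need irrational coordinates. That proof develops an inference system for continuous constraints and analyzes its refutations.

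We give a short and elementary proof of the same theorem. Once each guard is assigned to an edge, the certificate is the lexicographically smallest solution. Starting from any one guard, the tight constraints define a one-parameter fractional-linear motion of this solution. Minimality forces some constraint to block the motion, and that constraint is an equation of degree at most $2$ for the position of the guard.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The problem.}

Let $P$ be a closed polygon, possibly with holes, whose $n$ vertices have rational coordinates. A point $g$ \emph{sees} a point $p$ if the segment $gp$ lies in $P$. The \emph{boundary-boundary art-gallery problem} takes $P$ and a positive integer $k$, and asks for the existence of $k$ points of $\partial P$ (the \emph{guards}, which may coincide) such that each point of $\partial P$ is seen by one of them. After scaling by a common denominator, we can assume that the coordinates of the vertices are integers with at most $\beta$ bits, where $\beta$ is polynomial in the size of the input.

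\paragraph{Complexity of art-gallery variants.}

NP-hardness of art-gallery problems goes back to work such as that of Lee and Lin \cite{LeeLin}. Membership in NP is more delicate, because the positions of the guards are real numbers. If the guards or the points to be seen range over all of $P$, and neither is restricted to the vertices, then the problem is complete for the existential theory of the reals \cite{AAM,StadePB}. Stade \cite{Stade} settled the remaining boundary-boundary case by placing it in NP, and also gave a polygon for which three boundary guards suffice only if irrational coordinates are allowed.

\subsection{Background and related work}

\paragraph{Stade's proof.}

The proof in \cite{Stade}, which is the only earlier one that we know of, reduces the problem nondeterministically to $\mathcal{M}$-2SAT, a constraint satisfaction problem with monotone piecewise fractional-linear constraints on pairs of variables. It then proves that an inference system for such constraints is refutation complete, extends the system by minima and infinite compositions, compresses derivations to logarithmic depth, and uses them to fix the variables one by one. We owe three things to that paper: the insight that the constraints involve only two variables each, the use of the closure of fractional-linear maps under composition, and the idea of a certificate made of quadratic irrationals.

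\paragraph{Contiguous guarding.}

Compositions of fractional-linear maps also appear in algorithms for the contiguous art-gallery problem, see Robson, Spalding-Jamieson and Zheng \cite{RSZ} and de Berg, Conradi, van der Hoog and Rotenberg \cite{BCHR}.

\paragraph{Two variables per inequality.}

If a polytope is defined by linear inequalities with two variables each, then its vertices can be computed by following tight inequalities along a tree until a cycle or a bound is reached. This is classical in the theory of generalized flows \cite[Chapter 15]{AMO}, and similar paths and cycles underlie Shostak's feasibility criterion \cite{Shostak} and its extension by Bodirsky and Mamino \cite{BM}. Our main step adapts this argument to a setting that is neither linear nor convex.

\paragraph{Quantifier elimination.}

Efrat and Har-Peled \cite{EH} treated guarding as a first-order statement about the reals. The quantified variables that we need to remove occur linearly, so they can be eliminated by sorting roots, as in Ferrante and Rackoff \cite{FR} and Weispfenning \cite{Weispfenning}. \Cref{lem:sweep} is a version of this standard technique, and we include its proof.

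\subsection{Our results}

We give a new proof of Stade's theorem, with a bound on the size of the coordinates that is linear in $k$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
The boundary-boundary art-gallery problem is in NP, even for polygons with holes. If $k$ guards suffice, then they can be placed so that each coordinate has the form $\lambda+\mu\sqrt{r}$, where $\lambda$, $\mu$ and $r$ are rational numbers with $\mathcal{O}(k\beta)$ bits.
\end{restatable}

A \emph{pair polynomial} in the variables $x_1,\dots,x_k$ is a polynomial
\begin{equation}\label{eq:pair}
q=(ax_j+b)\,x_l+(cx_j+d)
\end{equation}
with integer coefficients $a,b,c,d$. We allow $j=l$. The two indices play symmetric roles, since exchanging them only exchanges $b$ and $c$. Signs take the three values $-1$, $0$ and $1$.

The proof has two independent parts. In \Cref{sec:geometry}, we describe the solutions by the signs of pair polynomials.

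\begin{restatable}{theorem}{signsthm}\label{thm:signs}
Let $u_1v_1,\dots,u_kv_k$ be edges of $P$, not necessarily distinct. Let $S$ be the set of $x\in[0,1]^k$ for which the guards $g_i=(1-x_i)u_i+x_iv_i$ see all of $\partial P$. Then $S$ is compact. In polynomial time, we can compute a list $\mathcal{Q}$ of pair polynomials with $\mathcal{O}(\beta)$-bit coefficients such that, for any $x\in\rr^k$, whether $x\in S$ can be decided in polynomial time from the signs of the $q(x)$, $q\in\mathcal{Q}$, alone.
\end{restatable}

In \Cref{sec:sliding}, we show that any set of this kind contains a point with a short description.

\begin{restatable}{theorem}{smallthm}\label{thm:small}
Let $\mathcal{Q}$ be a finite list of pair polynomials with $|a|,|b|,|c|,|d|\le H$, where $H\ge 1$. Let $S\subseteq\rr^k$ be a nonempty compact set such that whether $x\in S$ depends only on the signs of the $q(x)$, $q\in\mathcal{Q}$. Then each coordinate of the lexicographically smallest point of $S$ is a root of a nonzero integer polynomial of degree at most $2$ whose coefficients have absolute value at most $(2H)^{2k}$.
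\end{restatable}

\Cref{thm:small} replaces the inference system of \cite{Stade} and all of its analysis. Since it allows arbitrary conditions on the signs, we never have to put the constraints into a monotone normal form, and degenerate positions of the guards need no separate treatment.

In \Cref{sec:np}, we combine the two parts, and we also deduce Stade's theorem that $\mathcal{M}$-2SAT is in NP. The only outside result that we use is that a polygon with holes can be triangulated, without new vertices, in polynomial time \cite[Chapter 3]{BCKO}.

\section{The boundary-boundary art-gallery problem and pair polynomials}\label{sec:geometry}

The guards see the boundary if, for every point $p$ of every edge, there is a guard $g$ such that every point of $gp$ is in $P$. Both universal quantifiers in this sentence range over a segment, and the following lemma removes them one at a time.

\begin{lemma}\label{lem:sweep}
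Let $h_1,\dots,h_m$ be real affine functions on the plane, and let $u$ and $v$ be points, possibly equal. Given only the signs of
\[h_j(u),\qquad h_j(v),\qquad h_j(u)h_l(v)-h_j(v)h_l(u)\qquad (1\le j,l\le m),\]
we can list all vectors $(\sign h_1(p),\dots,\sign h_m(p))$ with $p\in uv$ in time polynomial in $m$.
\end{lemma}

\begin{proof}
The vectors for $u$ and $v$ are given. It remains to consider $p=(u+sv)/(1+s)$ for $s>0$, where $h_j(p)$ has the sign of $h_j(u)+sh_j(v)$. If $h_j(u)h_j(v)\ge 0$, then this sign is independent of $s$ and can be read from the given signs. Otherwise, it is $\sign h_j(u)$ before $s_j=-h_j(u)/h_j(v)$, zero at $s_j$, and $\sign h_j(v)$ after $s_j$. For two indices of the second kind,
\[s_l-s_j=\frac{h_j(u)h_l(v)-h_j(v)h_l(u)}{h_j(v)h_l(v)},\]
so the given signs let us sort the $s_j$, ties included. We output the vector at each $s_j$ and on each of the open intervals into which the $s_j$ cut $(0,\infty)$.
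\end{proof}

\signsthm*

\begin{proof}
Since $P$ is closed, the set of points that see a fixed point $p$ is closed. So the set of $x\in[0,1]^k$ for which at least one of the $k$ guards sees $p$ is closed. The set $S$ is the intersection of these sets over $p\in\partial P$, so it is compact. We build $\mathcal{Q}$ in three steps.

\emph{Lying in $P$.} Triangulate $P$, and write each of the $\mathcal{O}(n)$ triangles as an intersection of three half-planes $h\ge 0$, where $h$ is affine with $\mathcal{O}(\beta)$-bit integer coefficients. Let $\mathcal{H}$ be the list of these functions. Their signs at a point tell us whether the point is in $P$.

\emph{Seeing a point.} By \Cref{lem:sweep}, applied to $\mathcal{H}$ and the segment $gp$, we can decide whether $g$ sees $p$ from the signs of
\[h(g),\qquad h(p),\qquad h(g)h'(p)-h(p)h'(g)\qquad (h,h'\in\mathcal{H}).\]
Let $\mathcal{B}$ be this list of $\mathcal{O}(n^2)$ functions of $(g,p)$. Each $B\in\mathcal{B}$ is affine in $p$ when $g$ is fixed, and affine in $g$ when $p$ is fixed.

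\emph{Seeing an edge.} For fixed guards, the signs at $p$ of the affine functions $p\mapsto B(g_i,p)$, for $B\in\mathcal{B}$ and $1\le i\le k$, therefore tell us whether some guard sees $p$. By \Cref{lem:sweep}, applied to these functions and an edge $uv$, we can decide whether all of $uv$ is seen from the signs of
\begin{equation}\label{eq:list}
B(g_i,u),\qquad B(g_i,v),\qquad B(g_i,u)B'(g_j,v)-B(g_i,v)B'(g_j,u)\qquad (B,B'\in\mathcal{B},\ 1\le i,j\le k).
\end{equation}
For a vertex $w$, the expression $B(g_i,w)$ is a polynomial of degree at most $1$ in $x_i$ alone, with $\mathcal{O}(\beta)$-bit integer coefficients. So everything in \eqref{eq:list} is a pair polynomial with $\mathcal{O}(\beta)$-bit coefficients.

Let $\mathcal{Q}$ consist of the polynomials \eqref{eq:list} for all edges $uv$, together with $x_i$ and $1-x_i$ for all $i$. There are $\mathcal{O}(k^2n^5)$ of them, and each of the decisions above takes polynomial time.
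\end{proof}

\section{The lexicographically smallest solution}\label{sec:sliding}

A nonempty compact set $S\subseteq\rr^k$ has a lexicographically smallest point: minimize $x_1$ over $S$, then minimize $x_2$ over the minimizers, and so on.

\smallthm*

\begin{proof}
Let $z$ be the lexicographically smallest point of $S$, and call $q\in\mathcal{Q}$ \emph{tight} if $q(z)=0$. Fix an index $i$ and put $\tau=z_i$. We will find the required polynomial for $\tau$.

\emph{Following the tight polynomials.} We grow a set $C$ of indices. Each $j\in C$ comes with integer polynomials $N_j(t)$ and $D_j(t)$ of degree at most $1$ such that
\begin{equation}\label{eq:invariant}
D_j(\tau)\ne 0\qquad\text{and}\qquad N_j(\tau)/D_j(\tau)=z_j.
\end{equation}
Start with $C=\{i\}$, $N_i=t$ and $D_i=1$. As long as there is a tight polynomial \eqref{eq:pair}, with its indices in either order, such that $j\in C$, $l\notin C$ and $az_j+b\ne 0$, add $l$ to $C$ and set
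\[N_l=-(cN_j+dD_j),\qquad D_l=aN_j+bD_j.\]
This preserves \eqref{eq:invariant}, because $D_l(\tau)=(az_j+b)D_j(\tau)$ and tightness gives $z_l=-(cz_j+d)/(az_j+b)$.

Write $\|F\|$ for the sum of the absolute values of the coefficients of a polynomial $F$. There are at most $k-1$ steps, and each multiplies the largest norm by at most $2H$. So at the end, all $\|N_j\|$ and $\|D_j\|$ are at most $M=(2H)^{k-1}$.

\emph{Sliding.} On an open interval around $\tau$ where no $D_j$ vanishes, define a curve $\gamma$ by
\[\gamma_j(t)=\begin{cases}N_j(t)/D_j(t)&\text{if }j\in C,\\ z_j&\text{if }j\notin C.\end{cases}\]
Then $\gamma(\tau)=z$. Each coordinate of $\gamma$ is fractional linear, so it is constant or strictly monotone, and $\gamma_i(t)=t$ is not constant. Move $t$ slightly away from $\tau$, to a value $t^*$, in the direction in which the first nonconstant coordinate decreases. The point $\gamma(t^*)$ is lexicographically smaller than $z$, so it is not in $S$, and some $q\in\mathcal{Q}$ has changed sign. If $t^*$ is close enough to $\tau$, then by continuity only a tight polynomial can do so. Hence there is a $q\in\mathcal{Q}$ with
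\[q(\gamma(\tau))=0\qquad\text{and}\qquad q(\gamma(t^*))\ne 0.\]

\emph{Reading off an equation.} Since $q\circ\gamma$ is not constant, we can write $q$ as in \eqref{eq:pair} with $j\in C$. Put $U=aN_j+bD_j$ and $V=cN_j+dD_j$. These have degree at most $1$ and norm at most $2HM\le(2H)^{2k}$. The function
\[U\gamma_l+V=D_j\cdot(q\circ\gamma)\]
vanishes at $\tau$ but not at $t^*$. There are two cases.

\begin{itemize}
    \item Suppose $l\in C$, which includes the case $l=j$. Multiplying by $D_l$, we see that $UN_l+VD_l$ vanishes at $\tau$ but not at $t^*$. It has degree at most $2$ and norm at most $4HM^2\le(2H)^{2k}$.
    \item Suppose $l\notin C$. Then $az_j+b=0$, as otherwise we would have added $l$ to $C$. So $U(\tau)=0$, and therefore also $V(\tau)=0$. At least one of $U$ and $V$ is nonzero at $t^*$.
\end{itemize}

In both cases, we have found a nonzero integer polynomial of the required size with $\tau$ as a root.
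\end{proof}

\section{NP-membership}\label{sec:np}

\mainthm*

\begin{proof}
Guards at all of the vertices see the whole boundary, so we can assume that $k<n$. A certificate consists of an edge $u_iv_i$ for each guard, and a number $z_i=\lambda_i+\mu_i\sqrt{r_i}$, where $\lambda_i$ and $\mu_i$ are rational and $r_i$ is a positive integer. The verifier accepts if $z$ is in the set $S$ of \Cref{thm:signs}, in which case $k$ guards suffice.

Conversely, if $k$ guards suffice, then $S$ is nonempty for some choice of edges. By \Cref{thm:signs}, we can apply \Cref{thm:small} with $H=2^{\mathcal{O}(\beta)}$. The quadratic formula then gives a certificate in which each number has $\mathcal{O}(k\beta)$ bits. The coordinates of the guard $(1-z_i)u_i+z_iv_i$ have the same form.

By \Cref{thm:signs}, the verifier runs in polynomial time provided that it can find the sign of a pair polynomial at $z$. The value of \eqref{eq:pair} at $z$ can be written $X+Y\sqrt{r_l}$ with $X,Y\in\qq+\qq\sqrt{r_j}$. If $XY\ge 0$, then its sign is immediate from the signs of $X$ and $Y$. Otherwise, its sign is that of $X\cdot(X^2-Y^2r_l)$. So we only need the signs of three numbers in $\qq+\qq\sqrt{r_j}$, and the same rule reduces those to signs of rational numbers. This takes a constant number of arithmetic operations on rationals.
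\end{proof}

Although we did not need it, the intermediate problem of \cite{Stade} can be handled in the same way. An instance of $\mathcal{M}$-2SAT has real variables, each confined to a compact interval with rational endpoints, and constraints $x\le f(y)$. Here $x$ and $y$ are variables or their negatives, and $f$ is a continuous increasing bijection of $\rr$ with finitely many pieces $(ay+b)/(cy+d)$, given by their integer coefficients.

\begin{corollary}[Stade \cite{Stade}]
$\mathcal{M}$-2SAT is in NP.
\end{corollary}

\begin{proof}
The solution set is compact, and the intervals are described by linear polynomials. Two different consecutive pieces of $f$ agree at their break point, so the break point is a root of a nonzero integer polynomial $F$ of degree at most $2$ and of polynomial size. The signs of $F(y)$ and $F'(y)$ locate $y$ relative to the roots of $F$. Once the piece is known, the signs of $cy+d$ and $(cy+d)x-(ay+b)$ decide whether $x\le f(y)$. All of these are pair polynomials. So \Cref{thm:small} gives a solution of polynomial size if there is any solution, and we can check it as above.
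\end{proof}

\section{Conclusion}

NP-membership for the boundary-boundary art-gallery problem follows from a local argument at a single extremal solution. The restriction to the boundary enters twice. Each guard has one degree of freedom because it stands on a segment, and only two guards are ever compared because the points to be seen lie on segments. Stade's example with irrational guards shows that the square roots in \Cref{thm:main} cannot be removed.

Our argument bounds the size of a solution but does not find one. In particular, it does not recover the refutation-completeness theorem or the quasi-polynomial-time algorithm for $\mathcal{M}$-2SAT in \cite{Stade}, and it does not address the question, raised there, of whether $\mathcal{M}$-2SAT is in P.

\end{document}
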